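\documentclass{amsart}
\usepackage{amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{ltheorem}{Theorem}
\renewcommand{\theltheorem}{\Alph{ltheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\G}{\mathrm{G}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Ss}{\mathsf{S}}
\newcommand{\As}{\mathsf{A}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{L}(\mathrm{G})}

\title[Sharp inequalities for balanced Fourier truncations]{Sharp and hypercontractive inequalities for balanced Fourier truncations}
\author{Claude}
\date{Autonomous unpublished manuscript}

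\begin{document}

\begin{abstract}
Cano-M\'armol, Conde-Alonso and Parcet extended Naor's $\mathrm{X}_p$ inequality for Rademacher chaos to discrete groups with a cocycle. We show that the best constant in their inequality, normalized by the spectral gap and by the norm of the truncations with operator coefficients, has order $p^{3/2}/\sqrt{\log p}$. This exceeds the order $p/\log p$ of the hypercube. We also find the sharp trade-off between its two terms. For direct and free products we prove a form of Naor's inequality with $\|f\|_2$ in place of $\|f\|_p$, in a range of densities whose threshold is optimal for $p\ge3$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $f$ be a mean-zero function on the hypercube $\{\pm1\}^n$, and let $P_\Ss f$ be the part of its Walsh expansion involving only the coordinates in $\Ss\subset[n]$. Given $k\in[n]$, write $\EE$ for the average over the sets $\Ss$ of cardinality $k$. Naor's inequality \cite{Na} states that
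\begin{equation}\label{Np}\tag{$\mathrm{N}_p$}
\EE\|P_\Ss f\|_p^p\lesssim_p\frac kn\sum_{j=1}^n\|\partial_jf\|_p^p+\Big(\frac kn\Big)^{\frac p2}\|f\|_p^p
\end{equation}
for $p\ge2$, where $\partial_j$ are the discrete derivatives. It yields the metric $\mathrm{X}_p$ inequality of \cite{NS} with its sharp scaling parameter. After taking $p$-th roots, Naor's constant is $O(p^4/\log p)$, and linear functions force $p/\log p$ by \cite{JSZ}. Areshidze \cite{Ar} recently proved that $p/\log p$ is the true order. The note added in \cite{Ar} reports an independent proof by Zhang and Yang.

Cano-M\'armol, Conde-Alonso and Parcet \cite{CCP} found a form of \eqref{Np} in the von Neumann algebra $\V$ of any discrete group. Let $\beta:\G\to\Hc$ be a cocycle for an orthogonal action $\alpha$, with spectral gap
$$\sigma=\inf\big\{\|\beta(g)\|^2:\beta(g)\ne0\big\}>0.$$
An operator $f=\sum_g\widehat f(g)\lambda(g)$ is \emph{mean-zero} if $\widehat f$ vanishes where $\beta$ does. Let $\Hc=\bigoplus_{j\le n}\Hc_j$, and let $Q_j$ and $Q_\Ss$ be the projections onto $\Hc_j$ and $\Hc_\Ss=\bigoplus_{j\in\Ss}\Hc_j$. Given sets $\B_\Ss\subset\G$, and regarding vectors of $\Hc$ as columns, put
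$$P_\Ss f=\sum_{g\in\B_\Ss}\widehat f(g)\lambda(g),\qquad \D_jf=\sum_{g\in\G}\widehat f(g)\,Q_j\beta(g)\otimes\lambda(g).$$
We drop the factor $2\pi i$ used in \cite{CCP}. The family $(\B_\Ss)$ is \emph{admissible} if $\beta(\B_\Ss)$ and $\beta(\B_\Ss^{-1})$ lie in $\Hc_\Ss$ and the maps $P_\Ss$ are completely bounded on $L_p$. Let $\kappa_p$ be the largest of their cb-norms, and set
$$\Tc(f)=\big(\EE\|P_\Ss f\|_p^p\big)^{\frac1p},\qquad
\Dc(f)=\Big(\frac kn\sum_{j=1}^n\big[\|\D_j(f)\|_p^p+\|\D_j(f^*)\|_p^p\big]\Big)^{\frac1p}.$$
The main theorem of \cite{CCP} says that every mean-zero $f$ satisfies
\begin{equation}\label{Gp}\tag{$\mathrm{GN}_p$}
\Tc(f)\le A\,\Dc(f)+M\sqrt{k/n}\,\|f\|_p,
\end{equation}
with $A$ and $M$ depending only on $p$, $\sigma$ and $\kappa_p$. Its proof goes twice through the Riesz transform estimates of \cite{JMP}.

Our first result determines the size of these constants. Besides $\kappa_p$, which allows matrix coefficients, we use the supremum $K_p\ge\kappa_p$ of the norms of $\mathrm{id}\otimes P_\Ss$ on $L_p(\mathcal R\overline\otimes\V)$ over all $\Ss$ and all finite von Neumann algebras $\mathcal R$. If the $\B_\Ss$ are subgroups, as in every example of \cite{CCP}, then $K_p=1$. The letters $c,C$ denote positive absolute constants.

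\begin{ltheorem}\label{thA}
Let $p\ge2$ and $k\in[n]$.
\begin{itemize}
\item[i)] For every admissible family, every $M\ge p$ and every mean-zero $f\in L_p(\V)$,
$$\Tc(f)\le CK_p\bigg[\frac p{\sqrt\sigma}\Big(1+\frac p{\log M}\Big)^{\frac12}\Dc(f)+M\sqrt{\frac kn}\,\|f\|_p\bigg].$$
If $M\ge p^3$, or if $\G$ is amenable, $K_p$ can be replaced by $\kappa_p$.
\item[ii)] Let $p\ge8$ and $M\ge2$. If \eqref{Gp} holds for all $n,k$ and all admissible families of subgroups of finite abelian groups with $\sigma\ge1$, then
$$A\ge c\,p\Big(1+\frac p{\log M}\Big)^{\frac12}.$$
\end{itemize}
In particular, under the normalization $\sigma\ge1$ and $K_p=1$, the best constant $A=M$ in \eqref{Gp} has order $p^{3/2}/\sqrt{\log p}$ as $p\to\infty$.
\end{ltheorem}

So the sharp constant of the hypercube does not survive the passage to general cocycles, even on abelian groups. The new order is a product of two factors. The factor $p$ is the constant in the $L_p$-Poincar\'e inequality under a spectral gap \cite{JW,GJXZ}. The factor $\sqrt{p/\log p}$ is the square root of the Rosenthal constant for positive variables.

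Rosenthal's inequality, the linear model for \eqref{Np}, has $\|f\|_2$ in its last term. For chaos of high degree this is far smaller than $\|f\|_p$, and one may ask whether it suffices. We answer this in a setting without cocycles. Given any subgroups $\G_1,\ldots,\G_n$ of $\G$, put
$$\B_\Ss=\bigcap_{j\notin\Ss}\G_j,\qquad\partial_jf=\sum_{g\notin\G_j}\widehat f(g)\lambda(g).$$
Call the subgroups \emph{separated} if $\B_\Ss\cap g\B_{[n]\setminus\Ss}g^{-1}=\{e\}$ for all $\Ss\subset[n]$ and $g\in\G$. This holds when $\G$ is a direct or free product of $n$ groups and $\G_j$ is generated by all factors but the $j$-th. Let $p_*=\max\{p-1,2\}$.

\begin{ltheorem}\label{thB}
Let $p>2$, $k\in[n]$, $L>1$ and $\rho=(Lp_*k/n)^{1/2}$. For arbitrary subgroups $\G_j$, every $f\in L_p(\V)$ with $P_\emptyset f=0$ satisfies
$$\EE\|P_\Ss f\|_p^p\le4\Big(1+\frac p{\log L}\Big)^{p-2}\,\frac kn\sum_{j=1}^n\|\partial_jf\|_p^p+2\rho^p\|f\|_p^p.$$
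If the subgroups are separated and $\rho\le1$, then $\|f\|_p$ can be replaced by $\|f\|_2$.
\end{ltheorem}

Thus $\|f\|_2$ suffices at every density $k/n<1/p_*$. Neither restriction can be dropped:
\begin{itemize}
\item[i)] \textbf{The density.} On the hypercube, no dimension-free inequality with $\|f\|_2$ holds at a density larger than $1/(p-1)$.
\item[ii)] \textbf{Separation.} There are subgroups of free groups, with trivial intersection, for which it fails at every density.
\end{itemize}
We leave open the best $A$ for $M<p$, the validity of Theorem \ref{thA} with $\kappa_p$ for nonamenable groups when $p\le M<p^3$, and the densities $1/p_*\le k/n\le1/(p-1)$ in Theorem \ref{thB}.

The proof of Theorem \ref{thA} splits $f$ with the heat semigroup. Both parts are estimated by a one-sided Rosenthal inequality, which refines a bound for positive matrices from \cite[Section 7]{NS}. For high frequencies we replace Riesz transforms by martingale duality \cite{JX,PX,Ra}, and apply the truncation on the dual side. Theorem \ref{thB} is proved one coordinate at a time, with a quadratic main term and an $L_p$ error. On commutative product spaces this scheme underlies the global hypercontractivity of \cite{KLLM,KLM}; see also \cite{EWW} for hypercontractivity under random restrictions. Here each step produces a row or a column indexed by cosets, and separation controls the resulting matrices.

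\section{Upper bounds for trigonometric chaos}

\subsection{Heat semigroups and gradients}

We write $\delta=k/n$ and $q=p/2$. A \emph{polynomial} is an element of $\mathbb C[\G]$. Let $\psi(g)=\|\beta(g)\|^2$, so that $\psi(g^{-1}g')=\|\beta(g)-\beta(g')\|^2$. Let $\Delta\lambda(g)=\psi(g)\lambda(g)$. The maps $T_t=e^{-t\Delta}$ are unital, completely positive and symmetric for the trace $\tau$. For a polynomial $\phi$ put
$$\Gamma_\Ss(\phi)=\sum_{j\in\Ss}|\D_j\phi|^2=\sum_{g,g'}\overline{\widehat\phi(g)}\widehat\phi(g')\langle Q_\Ss\beta(g),Q_\Ss\beta(g')\rangle\lambda(g^{-1}g').$$
Set $\Gamma=\Gamma_{[n]}$ and $\Gc(\phi)^2=\max\{\|\Gamma(\phi)\|_q,\|\Gamma(\phi^*)\|_q\}$. We have
\begin{equation}\label{smooth}
\Gc(T_t\phi)^2\le\frac1{2t}\|\phi\|_p^2,\qquad\Dc(T_t\phi)\le\Dc(\phi).
\end{equation}
The second bound is complete contractivity. For the first, expand the last factor of
$e^{-t\psi(g^{-1}g')}=e^{-t\psi(g)}e^{-t\psi(g')}e^{2t\langle\beta(g),\beta(g')\rangle}$
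in a power series. Each term is a positive definite kernel, so $T_t|\phi|^2\ge2t\,\Gamma(T_t\phi)$.

The projection onto mean-zero elements, followed by $T_t$, has norm at most $e^{-\sigma t}$ on $L_2$ and at most $2$ on $L_\infty$. By interpolation,
\begin{equation}\label{gap}
\|T_{p/\sigma}\phi\|_p\le2e^{-2}\|\phi\|_p\le\tfrac13\|\phi\|_p\quad\text{for mean-zero }\phi.
\end{equation}

Write $\Phi^{[1]}(u,v)=(\Phi(u)-\Phi(v))/(u-v)$ and $J(u)=u|u|^{p-2}$. Then
\begin{equation}\label{dd}
0\le J^{[1]}(u,v)\le\frac{p_*}2\big(|u|^{p-2}+|v|^{p-2}\big).
\end{equation}
For $p\ge3$ this follows from the convexity of $J'$. For $p\le3$ it is clear when $uv\le0$, and for $u>v>0$ it reduces to $vu^{p-2}\le uv^{p-2}$. The next lemma follows the semigroup method of \cite{HT}.

\begin{lemma}\label{heat}
For a polynomial $F$ and $0\le a<b$,
$$\|T_aF\|_p^2\le\|T_bF\|_p^2+2p\int_a^b\Gc(T_tF)^2\,dt.$$
\end{lemma}

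\begin{proof}
Give $M_2(\V)$ its normalized trace, and let $x=x_t$ be the self-adjoint matrix with zero diagonal and off-diagonal entries $T_tF$ and $T_tF^*$. Then $\|x\|_p=\|T_tF\|_p$. The matrix $\Gamma(x)=\frac12(x\Delta x+(\Delta x)x-\Delta x^2)$ is diagonal and $\|\Gamma(x)\|_q\le\Gc(T_tF)^2$. For $h>0$, the formula $\mu(I\times I')=\tau(1_I(x)T_h1_{I'}(x))$ defines a positive symmetric measure on $\mathbb R^2$. By \eqref{dd},
\begin{align*}
2\tau\big(J(x)(x-T_hx)\big)&=\int J^{[1]}(u,v)(u-v)^2d\mu\le p\int|u|^{p-2}(u-v)^2d\mu\\
&=p\,\tau\big(|x|^{p-2}(x^2-xT_hx-(T_hx)x+T_hx^2)\big).
\end{align*}
Dividing by $h\to0$ gives $\tau(J(x)\Delta x)\le p\,\tau(|x|^{p-2}\Gamma(x))$. Hence
$$-\frac d{dt}\|x_t\|_p^2=2\|x\|_p^{2-p}\tau(J(x)\Delta x)\le2p\,\|\Gamma(x)\|_q,$$
and it remains to integrate.
\end{proof}

\subsection{A one-sided Rosenthal inequality}

In this subsection all operators belong to a von Neumann algebra with a finite trace $\tau$. If $x,d$ are self-adjoint and $\Phi\in C^1(\mathbb R)$, then
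\begin{equation}\label{DK}
\frac d{dt}\Phi(x+td)=\Phi^{[1]}(\ell_t,r_t)\,d\quad\text{in }L_2,
\end{equation}
where $\ell_t$ and $r_t$ denote left and right multiplication by $x+td$. This is immediate when $\Phi$ is a power, and follows in general by approximation in $C^1$. Given $L>1$, put $\Lambda_r=(1+r/\log L)^r$. For positive matrices, an inequality of type a) below appears in \cite[Section 7]{NS}. We need $x$ to have arbitrary sign.

\begin{lemma}\label{trace}
Let $x,d$ be self-adjoint and $L>1$.
\begin{itemize}
\item[a)] If $d\ge0$ and $r\ge2$, then $\tau(d(x+d)_+^r)\le L\tau(dx_+^r)+\Lambda_r\tau(d^{r+1})$.
\item[b)] If $r>0$, then $\tau(d^2|x+d|^r)\le L\tau(d^2|x|^r)+\Lambda_r\tau(|d|^{r+2})$.
\end{itemize}
\end{lemma}

\begin{proof}
Assume first that $r\ge2$. Let $(\gamma,\chi(u))$ be $(1,u_+)$ in a) and $(2,|u|)$ in b). Put $Y=\chi(x+td)$, $h(t)=\tau(d^\gamma Y^r)$ and $w=\tau(|d|^{\gamma+r})$. Since $\chi^{r-1}$ is convex,
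$$|(\chi^r)^{[1]}(u,v)|\le\frac r2\big(\chi(u)^{r-1}+\chi(v)^{r-1}\big).$$
So \eqref{DK} and the Cauchy--Schwarz inequality give
$$|h'(t)|\le r\,\tau(d^2Y^{r-2+\gamma})^{\frac12}\,\tau(d^{2\gamma}Y^{r-\gamma})^{\frac12}.$$
H\"older's inequality for the positive measure $I\times I'\mapsto\tau(1_I(|d|)1_{I'}(Y))$ shows that $\tau(|d|^{\gamma+s}Y^{r-s})\le h^{1-s/r}w^{s/r}$ for $0\le s\le r$. Taking $s=2-\gamma$ and $s=\gamma$, we get $|h'|\le rh^{1-1/r}w^{1/r}$. Thus $h(1)^{1/r}\le h(0)^{1/r}+w^{1/r}$. We conclude with the inequality $(u+v)^r\le Lu^r+\Lambda_rv^r$ for $u,v\ge0$, obtained by distinguishing whether $rv\le u\log L$ or not.

It remains to prove b) when $s=r/2<1$. Let $X,Z\ge0$ and $t>0$, and put $U=Z^{1/2}(X+t)^{-1}Z^{1/2}\le Z/t$. As $Z^{1/2}(X+Z+t)^{-1}Z^{1/2}=U(1+U)^{-1}$,
$$\tau\Big(Z\Big[\frac{X+Z}{X+Z+t}-\frac X{X+t}\Big]\Big)=t\,\tau\Big(\frac{U^2}{1+U}\Big)\le\tau\Big(\frac{Z^2}{Z+t}\Big).$$
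Integration against $t^{s-1}dt$ yields $\tau(Z(X+Z)^s)\le\tau(ZX^s)+\tau(Z^{1+s})$. Take $X=(1+\epsilon)x^2$ and $Z=(1+1/\epsilon)d^2$, where $(1+\epsilon)^s=L$. Then $|x+d|^r\le(X+Z)^s$ by operator monotonicity, and $(1+1/\epsilon)^s\le\Lambda_r$. This gives b).
\end{proof}

\begin{theorem}\label{ros}
If $a_1,\ldots,a_n\ge0$, $q\ge1$ and $L\ge2$, then
$$\bigg(\EE\Big\|\Big(\sum_{j\in\Ss}a_j-L\delta\sum_{j=1}^na_j\Big)_+\Big\|_q^q\bigg)^{\frac1q}\le C\Big(1+\frac q{\log L}\Big)\Big(\delta\sum_{j=1}^n\|a_j\|_q^q\Big)^{\frac1q}.$$
\end{theorem}

\begin{proof}
Let $X_\Ss=\sum_{j\in\Ss}a_j-L\delta\sum_ja_j$ and $\bar a=\frac1n\sum_ja_j$. Suppose that $q\ge3$, and consider the convex function $\Psi(x)=\tau(x_+^q)$. Following Hoeffding \cite{Ho}, take independent uniform indices $j_1,\ldots,j_k$, and let $\Ss$ be a uniform $k$-set containing them. Put $X_i=\sum_{l\le i}(a_{j_l}-L\bar a)$. By symmetry, $\Ss$ is uniform and the conditional mean of $X_k$ given $\Ss$ is $X_\Ss$. Hence $\EE\Psi(X_\Ss)\le\EE\Psi(X_k)$.

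Fix $x=X_{i-1}-L\bar a$. Lemma \ref{trace} a), with $d=ta_j$, gives
$$\Psi(x+a_j)-\Psi(x)=q\int_0^1\tau\big(a_j(x+ta_j)_+^{q-1}\big)dt\le qL\tau(a_jx_+^{q-1})+\Lambda_{q-1}\tau(a_j^q).$$
Average over $j$. By convexity, $\Psi(x)+qL\tau(\bar ax_+^{q-1})\le\Psi(X_{i-1})$. Summing over $i$, we obtain
\begin{equation}\label{q3}
\EE\Psi(X_\Ss)\le\Lambda_{q-1}\,\delta\sum_j\tau(a_j^q).
\end{equation}

Now let $1\le q<3$ and $u>0$. Define $X_\Ss'$ as $X_\Ss$, with $a_j1_{[0,u]}(a_j)$ in place of $a_j$. Since $X_\Ss\le X_\Ss'+\sum_{j\in\Ss}a_j1_{(u,\infty)}(a_j)$, the minimax principle gives
$$\tau1_{(u,\infty)}(X_\Ss)\le\tau1_{(u,\infty)}(X_\Ss')+\sum_{j\in\Ss}\tau1_{(u,\infty)}(a_j).$$
By Chebyshev's inequality and \eqref{q3} with exponent $4$, the mean of the right side is at most
$C\delta\sum_j\tau\big(u^{-4}a_j^41_{[0,u]}(a_j)+1_{(u,\infty)}(a_j)\big)$.
Integrate against $qu^{q-1}du$.
\end{proof}

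\subsection{Proof of Theorem \ref{thA} i)}

It is enough to treat polynomials. Indeed, by \eqref{smooth} and density the inequality then holds for $T_\epsilon f$, with $f\in L_p$ mean-zero. One lets $\epsilon\to0$, using $\Dc(T_\epsilon f)\le\Dc(f)$.

For a polynomial $\phi$ and $L\ge2$, define
$$Y_{\Ss,L}(\phi)=\big(\Gamma_\Ss(\phi)-L\delta\Gamma(\phi)\big)_+,\qquad y_{\Ss,L}(\phi)=\|Y_{\Ss,L}(\phi)\|_q+\|Y_{\Ss,L}(\phi^*)\|_q.$$
Theorem \ref{ros} gives
\begin{equation}\label{y}
\big(\EE\,y_{\Ss,L}(\phi)^q\big)^{\frac1q}\le C\Big(1+\frac p{\log L}\Big)\Dc(\phi)^2.
\end{equation}
Let $P_\Ss'$ be the truncation to $\B_\Ss^{-1}$. Since $P_\Ss'(\phi^*)=(P_\Ss\phi)^*$, it obeys the same bounds as $P_\Ss$. By admissibility, $\D_jP_\Ss=\D_jP_\Ss'=0$ for $j\notin\Ss$, and both truncations commute with every $\D_j$. Their boundedness on columns, together with $\Gamma_\Ss\le L\delta\Gamma+Y_{\Ss,L}$, yields
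\begin{equation}\label{col}
\Gc(P_\Ss\phi)^2\le\kappa_p^2\big(L\delta\,\Gc(\phi)^2+y_{\Ss,L}(\phi)\big).
\end{equation}
Fix a mean-zero polynomial $f$, and put $a=1/(\sigma p^2)$ and $b=p/\sigma$.

\smallskip\noindent\textbf{Step 1. Low frequencies.}
Apply Lemma \ref{heat} to $P_\Ss f$. By \eqref{smooth}, \eqref{gap} and \eqref{col},
$$\|T_aP_\Ss f\|_p\le\frac13\|P_\Ss f\|_p+\kappa_p\bigg(2p\int_a^b\Big[\frac{L\delta}{2t}\|f\|_p^2+y_{\Ss,L}(T_tf)\Big]dt\bigg)^{\frac12}.$$
Choose $L=2\sqrt M$. As $M\ge p$, we have $pL\log(b/a)=3pL\log p\le CM^2$. Taking $L_p$ norms in $\Ss$, and using Minkowski's inequality and \eqref{y}, we get
\begin{equation}\label{low}
\Tc(T_af)\le\frac13\Tc(f)+C\kappa_p\bigg[\frac p{\sqrt\sigma}\Big(1+\frac p{\log M}\Big)^{\frac12}\Dc(f)+M\sqrt\delta\,\|f\|_p\bigg].
\end{equation}

\noindent\textbf{Step 2. High frequencies for $M\ge p^3$.}
By \cite[Theorem A1]{JMP}, every mean-zero polynomial $u$ satisfies
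$$\varrho_p^{-1}\|u\|_p\le\Gc(\Delta^{-1/2}u)\le\varrho_p\|u\|_p,$$
where $\varrho_p\le Cp^{3/2}$, as recorded in \cite[Section 1.3]{CCP}. Let $\phi=\Delta^{-1/2}(f-T_af)$, so that $\Gc(\phi)\le2\varrho_p\|f\|_p$. We have $\phi=\int_0^\infty\nu(s)T_sf\,ds$, with
$$\nu(s)=\pi^{-\frac12}\big(s^{-\frac12}-(s-a)^{-\frac12}1_{s>a}\big),\qquad\|\nu\|_1=4\sqrt{a/\pi}.$$
Hence $\Dc(\phi)\le C\sqrt a\,\Dc(f)$. Since $\|P_\Ss(f-T_af)\|_p\le\varrho_p\Gc(P_\Ss\phi)$, inequalities \eqref{y} and \eqref{col} with $L=2$ give
$$\Tc(f-T_af)\le C\kappa_p\Big[\frac p{\sqrt\sigma}\Dc(f)+p^3\sqrt\delta\,\|f\|_p\Big].$$
With \eqref{low}, this proves the assertion for $M\ge p^3$.

\smallskip\noindent\textbf{Step 3. Two martingale estimates.}
Let $\M_0\subset\cdots\subset\M_m=\M$ be a filtration of a finite von Neumann algebra, with expectations $\E_l$ and differences $d_l=\E_l-\E_{l-1}$. Let $r=p/(p-1)$, and write $\|\zeta\|_{r,c}=\|(\sum_l|\zeta_l|^2)^{1/2}\|_r$. We use the Burkholder--Gundy inequality of Pisier and Xu \cite{PX}, with the optimal order due to Randrianantoanina \cite{Ra}. It provides, for each $z\in L_r(\M)$, adapted sequences $\zeta,\eta$ such that
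\begin{equation}\label{BG}
d_lz=\zeta_l+\eta_l^*,\qquad\|\zeta\|_{r,c}+\|\eta\|_{r,c}\le Cp\,\|z\|_r.
\end{equation}

We also need Fefferman's inequality, as in \cite{PX,JX}. Let $\zeta$ be adapted, and let $c_l\in\M$ and $Z\ge0$ satisfy $\E_i\sum_{l\ge i}|c_l|^2\le\E_iZ$ for $1\le i\le m$. Then
\begin{equation}\label{Fef}
\Big|\sum_{l=1}^m\tau(\zeta_l^*c_l)\Big|\le\sqrt2\,\|\zeta\|_{r,c}\|Z\|_q^{1/2}.
\end{equation}
We recall the proof. By density, assume that $\zeta$ is bounded, and put $s_l=(\epsilon+\sum_{i\le l}|\zeta_i|^2)^{1/2}$. The square of the left side is at most
$$\sum_l\tau(s_l^{r-2}|\zeta_l|^2)\cdot\sum_l\tau(s_l^{2-r}|c_l|^2).$$
By concavity of $X\mapsto\tau(X^{r/2})$, the first sum is at most $\frac2r\sum_l\tau(s_l^r-s_{l-1}^r)\le2\|s_m\|_r^r$. By operator monotonicity, $s_l^{2-r}=\sum_{i=1}^l\theta_i$ with $0\le\theta_i\in\M_i$. The second sum therefore equals
$$\sum_i\tau\Big(\theta_i\,\E_i\sum_{l\ge i}|c_l|^2\Big)\le\tau(s_m^{2-r}Z)\le\|s_m\|_r^{2-r}\|Z\|_q.$$
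Letting $\epsilon\to0$ proves \eqref{Fef}.

\smallskip\noindent\textbf{Step 4. High frequencies for $M\ge p$.}
Fix $\Ss$, and put $F=P_\Ss f$ and $h=a/m$. Implicit constants in $O(\cdot)$ may depend on everything except $m$ and $l$. Let $W_1,\ldots,W_m$ be independent centered Gaussian processes on $\Hc$ with covariance $2h\langle v,w\rangle$, generating a probability space $\Omega$. The group acts by $W_l(v)\mapsto W_l(\alpha_gv)$. Let $\M=L_\infty(\Omega)\rtimes\G$, and let $\M_l$ be generated by $\V$ and $W_1,\ldots,W_l$. By the cocycle law,
$$\pi_l(\lambda(g))=e^{i(W_1+\cdots+W_l)(\beta(g))}\lambda(g)$$
defines a trace preserving embedding of $\V$ in $\M_l$. Moreover, $\E_l\pi_m=\pi_lT_{t_l}$ with $t_l=(m-l)h$.

Extend $P_\Ss$ to $\M$ by $u\lambda(g)\mapsto1_{\B_\Ss}(g)u\lambda(g)$. The trace preserving embedding $u\lambda(g)\mapsto u\lambda(g)\otimes\lambda(g)$ of $\M$ in $\M\overline\otimes\V$ intertwines this map with $\mathrm{id}\otimes P_\Ss$. So the extension has cb-norm at most $K_p$ on $L_p(\M)$. Being self-adjoint, it has the same bound on $L_r(\M)$. It also preserves adapted sequences. The same is true of $P_\Ss'$. This is the only use of $K_p$. If $\G$ is amenable then $\M$ is hyperfinite, and $\kappa_p$ suffices.

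Put $\xi_l(v)=e^{iW_l(v)}-e^{-h\|v\|^2}$. For $\phi\in\{f,f^*\}$, define
$$c_l(\phi)=\sum_ge^{-t_l\psi(g)}\widehat\phi(g)\,\xi_l\big(Q_\Ss\beta(g)\big)\,\pi_{l-1}(\lambda(g))\in\M_l.$$
Without $Q_\Ss$, this sum is $d_l\pi_m\phi$. Admissibility therefore gives
\begin{equation}\label{Pc}
P_\Ss c_l(f)=d_l\pi_mF,\qquad P_\Ss'c_l(f^*)=(d_l\pi_mF)^*.
\end{equation}
The mean of $\overline{\xi_l(v)}\xi_l(w)$ is $2h\langle v,w\rangle+O(h^2)$. Hence, in operator norm,
\begin{align*}
\E_{l-1}|c_l(\phi)|^2&=2h\,\pi_{l-1}\Gamma_\Ss(T_{t_l}\phi)+O(h^2),\\
\E_{l-1}|d_l\pi_m\phi|^2&=2h\,\pi_{l-1}\Gamma(T_{t_l}\phi)+O(h^2).
\end{align*}
Recall that $\Gamma_\Ss\le2\delta\Gamma+Y_{\Ss,2}$ and that $\E_i\sum_{l>i}|d_l\pi_m\phi|^2\le\E_i|\pi_m\phi|^2$. It follows that $\E_i\sum_{l\ge i}|c_l(\phi)|^2\le\E_iZ_\phi$ for all $i$, where
$$Z_\phi=\Big(\sum_l|c_l(\phi)|^4\Big)^{\frac12}+2\delta|\pi_m\phi|^2+2h\sum_l\pi_{l-1}Y_{\Ss,2}(T_{t_l}\phi)+O(h)\mathbf 1.$$
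The first term accounts for $l=i$. Its $L_q$ norm is at most $(\sum_l\|c_l(\phi)\|_{4q}^4)^{1/2}$, which is $O(\sqrt h)$ because $\|c_l(\phi)\|_{4q}=O(\sqrt h)$.

Let $\|z\|_r=1$, and decompose $z$ as in \eqref{BG}. By \eqref{Pc},
$$\tau\big(z^*(\pi_mF-T_aF)\big)=\sum_l\tau\big((P_\Ss\zeta_l)^*c_l(f)\big)+\sum_l\overline{\tau\big((P_\Ss'\eta_l)^*c_l(f^*)\big)}.$$
The sequences $P_\Ss\zeta$ and $P_\Ss'\eta$ are adapted, with column norms at most $CpK_p$. So \eqref{Fef} gives $\|\pi_mF-T_aF\|_p\le CpK_p\max_\phi\|Z_\phi\|_q^{1/2}$. Since $\|\pi_mF\|_p=\|F\|_p$, letting $m\to\infty$ yields
$$\|F\|_p\le\|T_aF\|_p+CpK_p\Big(\delta\|f\|_p^2+\int_0^ay_{\Ss,2}(T_tf)\,dt\Big)^{\frac12}.$$
Take $L_p$ norms in $\Ss$. By \eqref{y} and $pa\le1/\sigma$,
$$\Tc(f)\le\Tc(T_af)+CK_p\Big[\frac p{\sqrt\sigma}\Dc(f)+p\sqrt\delta\,\|f\|_p\Big].$$
Together with \eqref{low}, this completes the proof. \qed

\subsection{Proof of Theorem \ref{thB}}

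The truncations are conditional expectations, so we may assume that $\rho\le1$. By density, $f$ may be taken to be a polynomial. We work with finite rectangular matrices $x=\sum_gx_g\otimes\lambda(g)$ over $\mathbb C[\G]$, and $\tau$ now includes the unnormalized matrix trace. Let $E_j=\mathrm{id}-\partial_j$ be the conditional expectation onto $\mathcal L(\G_j)$, applied entrywise. For $z\in\mathbb C$, let $z_j(g)$ equal $1$ on $\G_j$ and $z$ elsewhere. Define a column and a row, indexed by cosets, by
$$C_j^zx=\sum_gz_j(g)\,e_{g\G_j,1}\otimes x_g\otimes\lambda(g),\qquad R_j^zx=\sum_gz_j(g)\,e_{1,\G_jg}\otimes x_g\otimes\lambda(g).$$
These maps commute with all $E_i$, and
\begin{equation}\label{CR}
|C_j^zx|^2=|E_jx|^2+|z|^2E_j|\partial_jx|^2,\qquad|(R_j^zx)^*|^2=|C_j^z(x^*)|^2.
\end{equation}
For $|z|\le1$ the first expression is at most $E_j|x|^2$. So both maps are then contractions on $L_p$.

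\begin{lemma}\label{step}
Every such matrix $x$ satisfies
$$(1-\delta)\|E_jx\|_p^p+\delta\|x\|_p^p\le\frac12\|C_j^\rho x\|_p^p+\frac12\|R_j^\rho x\|_p^p+2\Lambda_{p-2}\,\delta\|\partial_jx\|_p^p.$$
\end{lemma}

\begin{proof}
Let $X=\left(\begin{smallmatrix}0&x\\x^*&0\end{smallmatrix}\right)$, $u=E_jX$, $d=\partial_jX$ and $\varphi(t)=\|u+td\|_p^p$. Since $E_jd=0$, we have $\varphi'(0)=p\,\tau(J(u)d)=0$. By \eqref{dd}, \eqref{DK} and Lemma \ref{trace} b),
$$\varphi''(t)\le pp_*\,\tau(d^2|u+td|^{p-2})\le pp_*\big(L\tau(d^2|u|^{p-2})+\Lambda_{p-2}t^{p-2}\|d\|_p^p\big).$$
Integrate against $(1-t)dt$, and use $p_*\le2(p-1)$. This gives
$$(1-\delta)\varphi(0)+\delta\varphi(1)\le\|u\|_p^p+\frac p2\rho^2\tau\big(|u|^{p-2}E_j(d^2)\big)+2\Lambda_{p-2}\,\delta\|d\|_p^p.$$
By convexity of $Y\mapsto\tau(Y^{p/2})$, the first two terms add up to at most $\tau\big((u^2+\rho^2E_j(d^2))^{p/2}\big)$. By \eqref{CR}, this equals $\|C_j^\rho x\|_p^p+\|R_j^\rho x\|_p^p$. Finally, $\|X\|_p^p=2\|x\|_p^p$, and similarly for $u$ and $d$. Divide by $2$.
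\end{proof}

Let $\Ss'$ contain each $j\in[n]$ independently with probability $\delta$. Then $P_{\Ss'}=\Pi_1\cdots\Pi_n$, where $\Pi_j$ is the identity if $j\in\Ss'$ and is $E_j$ otherwise. The average of $\|P_\Ss f\|_p^p$ over sets of a given size increases with that size, and $k$ is a median of $|\Ss'|$ by \cite{JS}. Hence
$$\EE\|P_\Ss f\|_p^p\le2\,\EE\|P_{\Ss'}f\|_p^p.$$
Let $\As$ be a uniform subset of $[n]$, independent of $\Ss'$. Put $V_j^z=C_j^z$ for $j\in\As$ and $V_j^z=R_j^z$ otherwise, and set
$$I_j=\EE\big\|V_j^\rho\cdots V_1^\rho\,\Pi_{j+1}\cdots\Pi_nf\big\|_p^p.$$
Apply Lemma \ref{step} to $x=V_{j-1}^\rho\cdots V_1^\rho\Pi_{j+1}\cdots\Pi_nf$. This matrix is independent of both choices at $j$, and $\|\partial_jx\|_p\le\|\partial_jf\|_p$. So $I_{j-1}\le I_j+2\Lambda_{p-2}\delta\|\partial_jf\|_p^p$, and therefore
\begin{equation}\label{iter}
\EE\|P_\Ss f\|_p^p\le2I_0\le2I_n+4\Lambda_{p-2}\,\delta\sum_j\|\partial_jf\|_p^p.
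\end{equation}

To estimate $I_n$, fix $\As$ and put $\mathrm H=\B_\As$, $\mathrm K=\B_{[n]\setminus\As}$ and $|g|=\#\{j:g\notin\G_j\}$. The tuples $(g\G_j)_{j\in\As}$ correspond bijectively to the cosets $g\mathrm K$, and the tuples $(\G_jg)_{j\notin\As}$ to the cosets $\mathrm Hg$. Thus
$$w(z):=V_n^z\cdots V_1^zf=\sum_gz^{|g|}\widehat f(g)\,e_{g\mathrm K,\mathrm Hg}\otimes\lambda(g).$$
This analytic function satisfies $\|w(z)\|_p\le\|f\|_p$ on the unit disc, and $w(0)=0$ because $P_\emptyset f=0$. The Schwarz lemma gives $\|w(\rho)\|_p\le\rho\|f\|_p$. With \eqref{iter}, this is the first assertion.

Now suppose that the subgroups are separated. Choose a representative $g_0$ of each double coset in $\mathrm H\backslash\G/\mathrm K$. As $\mathrm H\cap g_0\mathrm Kg_0^{-1}=\{e\}$, each $g$ has a unique expression $g=g_1g_0g_2$ with $g_1\in\mathrm H$ and $g_2\in\mathrm K$. The element $g_1g_0$ depends only on $g\mathrm K$, and $g_2$ depends only on $\mathrm Hg$. In particular, $g\mapsto(g\mathrm K,\mathrm Hg)$ is injective. Multiply row $g\mathrm K$ of $w(\rho)$ on the left by $\lambda(g_1g_0)^*$, and column $\mathrm Hg$ on the right by $\lambda(g_2)^*$. This preserves the norm and leaves a scalar matrix. Its Schatten $p$-norm is at most its Hilbert--Schmidt norm, so
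$$\|w(\rho)\|_p^2\le\sum_g\rho^{2|g|}|\widehat f(g)|^2\le\rho^2\|f\|_2^2.$$
The second assertion follows from \eqref{iter}. \qed

\begin{remark}
Let $\G$ be a direct product, equipped with a product of injective cocycles with gap at least $\sigma$. Lemma \ref{heat} and \eqref{gap}, applied to the $j$-th cocycle and to $\partial_jf$, give
$$\|\partial_jf\|_p\le3p\,\sigma^{-1/2}\max\big\{\|\D_j(f)\|_p,\|\D_j(f^*)\|_p\big\}.$$
For these groups, \eqref{Gp} itself therefore holds with $\|f\|_2$ when $k/n\le(1-\epsilon)/p_*$, with constants depending only on $p$, $\sigma$ and $\epsilon$.
\end{remark}

\section{Lower bounds in abelian groups}

\subsection{Linear codes: proof of Theorem \ref{thA} ii)}

We use quotients of the hypercube by codes, which appear in \cite{KN} as examples for nonembeddability. Put
$$m=\lceil(6M)^4\rceil,\qquad k=1+\Big\lfloor\frac p{8\log m}\Big\rfloor\le\frac p4,\qquad n=mk.$$
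Choose a multiple $N$ of $k$ with $p\le N\le2p$. For $t\le1/2$, a Hamming ball of radius $tN$ in $\Z_2^N$ has at most $2^{H(t)N}$ points, where $H$ is the binary entropy.

Let $\G\subset\Z_2^N$ be maximal among the subgroups whose nonzero elements have weight at least $N/4$. By maximality, the balls of radius $N/4$ centered on $\G$ cover $\Z_2^N$. Since $H(1/4)<7/8$, we get $|\G|\ge2^{N/8}$. Through $\lambda(g)(x)=(-1)^{g\cdot x}$, the algebra $\V$ consists of the $\G^\perp$-invariant functions on $\Z_2^N$. Consider the cocycle
$$\beta(g)=\frac2{\sqrt N}\sum_{i:\,g_i=1}e_i,\qquad\alpha_ge_i=(-1)^{g_i}e_i,$$
which has $\sigma\ge1$. Split $[N]$ into $k$ blocks of equal size, and let $\Hc_1,\ldots,\Hc_k$ be their coordinate subspaces. For $k<j\le n$, let $\Hc_j$ be an additional line with trivial action. The subgroups $\B_\Ss=\beta^{-1}(\Hc_\Ss)$ form an admissible family.

Let $u(x)$ be the Hamming distance from $x$ to $\G^\perp$, and put $f=u-\tau(u)$. The set $\{u\le N/100\}$ has measure at most $2^{(H(1/100)-1/8)N}\le2^{-N/25}\le9/10$. Hence $\tau(u)\ge N/1000$. Evaluating at $x=0$, we find
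$$\|f\|_p\ge2^{-N/p}\tau(u)\ge cp.$$
For $j\le k$, the function $|\D_jf|^2$ is $1/N$ times the sum of $|f(x)-f(x+e_i)|^2$ over the $j$-th block. So it is at most $1/k$. It vanishes for $j>k$. Therefore
$$\Dc(f)\le(2k/m)^{1/p}k^{-1/2}.$$
Since $P_{[k]}f=f$ and $\binom nk\le(em)^k$, we have $\Tc(f)\ge\theta\|f\|_p$ with $\theta=(em)^{-k/p}$. The choice of $m$ and $k$ ensures that
$$\theta\ge(em)^{-\frac14}\ge2Mm^{-\frac12},\qquad\theta m^{\frac1p}=e^{-\frac kp}m^{-\frac{k-1}p}\ge e^{-\frac38}.$$
By the first bound, \eqref{Gp} forces $A\,\Dc(f)\ge\frac12\theta\|f\|_p$. By the second, and because $(2k)^{1/p}\le2$, we conclude that
$$A\ge cp\sqrt k\ge cp\Big(1+\frac p{\log M}\Big)^{\frac12}.$$
This proves ii). For the last assertion of Theorem \ref{thA}, part i) with $M=p$ gives the upper bound. Conversely, a valid constant $A=M\le p^2$ remains valid when $M$ is raised to $p^2$, and ii) gives $A\ge cp^{3/2}/\sqrt{\log p}$. \qed

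\subsection{Tori and the hypercube}

For $\G=\Z^n$ or $\Z_m^n$, the subgroups $\G_j=\{g:g_j=0\}$ are separated, and $\partial_j\lambda(g)=1_{g_j\ne0}\lambda(g)$. These are the derivatives used in \cite[Section 2]{CCP}. Theorem \ref{thB} thus replaces $\|f\|_p$ by $\|f\|_2$ in the inequalities obtained there for tori, and in \eqref{Np}, whenever $k/n\le(1-\epsilon)/p_*$.

To see that the density must be restricted, let $p>2$ and $k/n\to\delta_0>1/(p-1)$. On the hypercube, take
$$f(\varepsilon)=\prod_{j=1}^n\Big(1+\frac{t\varepsilon_j}{\sqrt n}\Big)-1.$$
For fixed $t$ and $n\to\infty$, independence gives
$$\sum_j\|\partial_jf\|_p^p=O(n^{1-p/2}),\qquad\|f\|_2\le e^{t^2/2},\qquad\|1+P_\Ss f\|_p\to e^{(p-1)\delta_0t^2/2}.$$
An inequality with $\|f\|_2$ and constants independent of $n$ would bound $e^{(p-1)\delta_0t^2/2}-1$ by a multiple of $e^{t^2/2}$. This fails for large $t$.

\section{Free products and separation}

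Let $\G$ be the free product of $n$ groups, and let $\G_j$ be generated by all factors except the $j$-th. Then $\B_\Ss$ is generated by the factors indexed by $\Ss$. The canonical retraction onto $\B_\Ss$ kills every conjugate of $\B_{[n]\setminus\Ss}$, so the subgroups are separated. The same argument applies to direct products. For the free group, our $\partial_j$ keeps all words containing the $j$-th generator. It differs from the first-letter derivative of \cite[Section 3]{CCP}.

We finish by showing that separation cannot be weakened to $\B_\emptyset=\{e\}$. Let $\G=\Z*\mathbb F_n$, where $\mathbb F_n$ has generators $g_1,\ldots,g_n$, and put
$$\G_l=\big\langle g_iwg_j^{-1}:\ i,j\ne l,\ w\in\Z\big\rangle.$$
No element of $\G_l$ involves $g_l$, so $\B_\emptyset$ lies in the first factor $\Z$. The homomorphism fixing that factor and sending every $g_i$ to $g_1$ maps $\G_l$ into $g_1\Z g_1^{-1}$. Hence $\B_\emptyset=\{e\}$.

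Let $x\in\mathbb C[\Z]$ have trace zero. Put $u_\Ss=\sum_{i\in\Ss}\lambda(g_i)$ and $f=u_{[n]}xu_{[n]}^*$. Then $P_\Ss f=u_\Ss xu_\Ss^*$, and $\|u_\Ss\|_\infty\le2\sqrt{|\Ss|}$ by \cite{Ha}. For $|\Ss|=k$, the conditional expectation of $u_\Ss^*(P_\Ss f)u_\Ss$ onto $\mathcal L(\Z)$ is $k^2x$. It follows that
$$\|P_\Ss f\|_p\ge\frac k4\|x\|_p,\qquad\|\partial_lf\|_p\le4\sqrt n\,\|x\|_p,\qquad\|f\|_2=n\|x\|_2.$$
Let $p>2$, and let $n\to\infty$ with $k/n\to\delta_0>0$. A dimension-free inequality with $\|f\|_2$ would give $\|x\|_p\lesssim_{p,\delta_0}\|x\|_2$ for all mean-zero trigonometric polynomials $x$ on the circle, which is false.

\begin{thebibliography}{99}

\bibitem{Ar} N. Areshidze. Sharp metric $X_p$ inequalities via martingales. arXiv:2608.29367, 2026.

\bibitem{CCP} A.I. Cano-M\'armol, J.M. Conde-Alonso and J. Parcet. Trigonometric chaos and $\mathrm X_p$ inequalities I: Balanced Fourier truncations over discrete groups. arXiv preprint, 2022.

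\bibitem{EWW} R. Eldan, A. Wigderson and P. Wu. An optimal ``It Ain't Over Till It's Over'' theorem. arXiv:2208.03450, 2022.

\bibitem{GJXZ} L. Gao, M. Junge, Z. Xu and H. Zhang. Noncommutative $L_p$-Poincar\'e inequalities. arXiv:2610.25277, 2026.

\bibitem{Ha} U. Haagerup. An example of a nonnuclear $C^*$-algebra, which has the metric approximation property. \emph{Invent. Math.}, 50:279--293, 1978/79.

\bibitem{Ho} W. Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.}, 58:13--30, 1963.

\bibitem{HT} D. Huang and J.A. Tropp. Nonlinear matrix concentration via semigroup methods. \emph{Electron. J. Probab.}, 26, 2021.

\bibitem{JS} K. Jogdeo and S.M. Samuels. Monotone convergence of binomial probabilities and a generalization of Ramanujan's equation. \emph{Ann. Math. Statist.}, 39:1191--1195, 1968.

\bibitem{JSZ} W.B. Johnson, G. Schechtman and J. Zinn. Best constants in moment inequalities for linear combinations of independent and exchangeable random variables. \emph{Ann. Probab.}, 13:234--253, 1985.

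\bibitem{JMP} M. Junge, T. Mei and J. Parcet. Noncommutative Riesz transforms---dimension free bounds and Fourier multipliers. \emph{J. Eur. Math. Soc.}, 20:529--595, 2018.

\bibitem{JW} M. Junge and J. Wang. Generalized Poincar\'e inequality for quantum Markov semigroups. arXiv:2601.06005, 2026.

\bibitem{JX} M. Junge and Q. Xu. Noncommutative Burkholder/Rosenthal inequalities. \emph{Ann. Probab.}, 31:948--995, 2003.

\bibitem{KLLM} P. Keevash, N. Lifshitz, E. Long and D. Minzer. Hypercontractivity for global functions and sharp thresholds. \emph{J. Amer. Math. Soc.}, 37:245--279, 2024.

\bibitem{KLM} N. Keller, N. Lifshitz and O. Marcus. Sharp hypercontractivity for global functions. arXiv:2307.01356, 2023.

\bibitem{KN} S. Khot and A. Naor. Nonembeddability theorems via Fourier analysis. \emph{Math. Ann.}, 334:821--852, 2006.

\bibitem{Na} A. Naor. Discrete Riesz transforms and sharp metric $X_p$ inequalities. \emph{Ann. of Math.}, 184:991--1016, 2016.

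\bibitem{NS} A. Naor and G. Schechtman. Metric $X_p$ inequalities. \emph{Forum Math. Pi}, 4:e3, 2016.

\bibitem{PX} G. Pisier and Q. Xu. Non-commutative martingale inequalities. \emph{Comm. Math. Phys.}, 189:667--698, 1997.

\bibitem{Ra} N. Randrianantoanina. A weak type inequality for non-commutative martingales and applications. \emph{Proc. London Math. Soc.}, 91, 2005. arXiv:math/0409139.

\end{thebibliography}

\end{document}
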